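# On the canonical formalism of $f(R)$-type gravity at its singular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical formalism of $f(R)$-type gravity breaks down where $f'(R)=0$ or $f''(R)=0$. Using the curvature as time, we give canonical formalisms for these two surfaces and classify the vacuum solutions that cross them along a closed spacelike hypersurface. We assume no symmetry and allow any space dimension $d\ge2$. Solutions crossing a simple zero of $f'$ correspond one to one to a spatial metric and a constant. Under a necessary sign condition, those crossing a simple zero of $f''$ correspond one to one to solutions of the Einstein constraints with a cosmological constant. For parallelizable space we also solve the nonlinear problem near any solution crossing $f'=0$. Every neighboring solution reaches the surface in finite proper time. It passes smoothly if and only if a limiting matrix vanishes, and otherwise its curvature diverges. The data that pass form a closed, nowhere dense set.

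## 1 Introduction

Ohkuwa and Ezawa [1] obtained a canonical formalism of $f(R)$-type gravity by writing Ostrogradski's method in terms of Lie derivatives. Their Hamiltonian contains $1/f'(R)$ and the inverse function of $f'$. It is therefore singular where $f'=0$ or $f''=0$, as are the related Hamiltonians of [2].

Glavan and Vokrouhlický [3] showed that the Dirac classification of the constraints degenerates on these two surfaces. In the Starobinsky model they found FLRW solutions crossing $f'=0$, and a necessary regularity condition for linear perturbations. They left open whether perturbations pass through the surface or prevent the solution from reaching it. For homogeneous models, anisotropy has long been known to produce a singularity there [4, 5].

In the Einstein frame the surface $f'=0$ is a big bang, and two lines of work on it are relevant.

- Anguige and Tod [6] and Tod [7] constructed isotropic singularities in four dimensions from the spatial metric alone. For $d=3$, Theorem 1(I) below is the Jordan frame counterpart of their results.
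- Stable big bang formation with a scalar field was proved in [8, 9, 10, 11]; see also [12]. Our estimates adapt their methods.

The Einstein frame curvature diverges even when the Jordan frame metric is smooth. Its divergence therefore does not decide the crossing problem.

Our results are (i) canonical formalisms that can be used at the two surfaces, (ii) the classification of the solutions crossing either of them, and (iii) a necessary and sufficient condition for crossing $f'=0$ in a whole neighborhood of any crossing solution, with a proof that it generically fails. Result (iii) answers the question of [3] in the full nonlinear theory.

Section 2 reviews the field equations and canonical variables. Section 3 gives the formalisms, section 4 the classification, and section 5 the behavior of neighboring solutions. Section 6 contains the summary and discussions.

## 2 Review of the canonical formalism

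### 2.1 Field equations

Spacetime has dimension $1+d$ with $d\ge2$, and $f$ is smooth. We study a value $R_0$ of one of two types. In each case we introduce a scalar $t$ by $R=\psi(t)$, and put $\phi(t)=f'(\psi(t))$.

- **(I)** $f'(R_0)=0$ and $f''(R_0)\neq0$. We take $\psi=(f')^{-1}$, so that $\phi=t$.
- **(II)** $f''(R_0)=0$ and $f'(R_0)f'''(R_0)\ne0$. We take $\psi=R_0+t$.

A dot denotes $\partial_t$, and a subscript $0$ denotes the value at $t=0$. Define the smooth functions of $t$

$$V=\phi\psi-f(\psi),\qquad \Lambda=\frac{\phi\psi+V}{2d},\qquad W=\phi\psi-(d+1)\Lambda .\tag{2.1}$$

The vacuum field equations together with $R=\psi(t)$ are equivalent to

$$S_{\mu\nu}\equiv\phi R_{\mu\nu}-\nabla_\mu\nabla_\nu\phi-\Lambda g_{\mu\nu}=0,\qquad s\equiv\Box\phi-W=0 .\tag{2.2}$$

This follows from $W+\Lambda=f(\psi)/2$ and the first of the identities below. Put

$$\mathcal E_{\mu\nu}=\phi G_{\mu\nu}-\nabla_\mu\nabla_\nu\phi+(\Box\phi+\tfrac12V)g_{\mu\nu}.$$

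Since $\dot V=\psi\dot\phi$, every metric satisfies

$$\phi(R-\psi)={\rm tr}S+s,\qquad \mathcal E_{\mu\nu}=S_{\mu\nu}-\tfrac12({\rm tr}S-s)g_{\mu\nu},\qquad \nabla^\mu\mathcal E_{\mu\nu}=-\tfrac12(R-\psi)\nabla_\nu\phi .\tag{2.3}$$

In particular, $\mathcal E_{\mu\nu}=0$ implies (2.2) when $dt\neq0$.

### 2.2 Canonical variables

Let $n$ be the unit normal of the slices, $K_{ij}=\frac12\mathcal L_nh_{ij}$ and $z=\mathcal L_n\phi$. Write $D_i$ for the spatial covariant derivative, and a dagger for the traceless part.

In [1] the momenta conjugate to $h_{ij}$ and $K_{ij}$ are $-\sqrt h(zh^{ij}+\phi K^{ij})$ and $2\sqrt h\phi h^{ij}$. After subtracting $\delta(2\sqrt h\phi K)$, their canonical one-form becomes $p^{ij}\delta h_{ij}+\pi\delta\phi$, with

$$p^{ij}=\sqrt h\,[\phi(K^{ij}-Kh^{ij})-zh^{ij}],\qquad \pi=-2\sqrt h\,K .\tag{2.4}$$

These are the Jordan frame variables of [2]. The constraints are

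$$\mathcal H_0=\frac1{\sqrt h}\Big[\frac{|p^\dagger|^2}{\phi}-\frac{p\pi}{d}+\frac{d-1}{4d}\phi\pi^2\Big]+\sqrt h\,(V-\phi\,{}^d\!R+2\Delta\phi),\qquad \mathcal H_i=-2D_jp^j{}_i+\pi D_i\phi .\tag{2.5}$$

### 2.3 The curvature as time

By a *crossing solution* we mean a smooth solution with $R=R_0$ and $dR\neq0$ on a closed connected spacelike hypersurface $\Sigma$. Solutions that agree near $\Sigma$ are identified.

The level sets of $t$ and their normal lines put the metric in the form

$$g=-N^2dt^2+h_{ij}dx^idx^j,\qquad n=N^{-1}\partial_t,\qquad z=\dot\phi/N .\tag{2.6}$$

The definition of $K_{ij}$ and the equations $s=0$ and $S_{ij}=0$ become

$$\dot h_{ij}=2NK_{ij},\qquad \dot z=-N(Kz+W),\tag{2.7}$$

$$\partial_t(\phi K^i{}_j)=\phi\,[D^iD_jN-N({}^d\!R^i{}_j+KK^i{}_j)]+N\Lambda\delta^i_j .\tag{2.8}$$

The constraints become

$$2\mathcal E_{nn}=\phi({}^d\!R+K^2-K_{ij}K^{ij})+2Kz-V=0,\qquad \mathcal E_{ni}=\phi(D_jK^j{}_i-D_iK)-D_iz=0.\tag{2.9}$$

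## 3 Canonical formalism at the singular surfaces

### 3.1 The surface $f'(R)=0$

Fix a constant $c>0$ and put $b(t)=c+V_0t/(2c)$. Introduce a new momentum $q^{ij}$ by

$$p^{ij}=-b\sqrt h\,h^{ij}+t\,q^{ij},\qquad \hat q^{ij}=q^{ij}/\sqrt h .\tag{3.1}$$

With $\phi=t$, the constraint $\mathcal H_0=0$ reads

$$t|\hat q^\dagger|^2-2K\Big(b-\frac{t\hat q}{d}\Big)+\frac{d-1}{d}\,tK^2+V-t\,{}^d\!R=0 .\tag{3.2}$$

At $t=0$ its solution is $K=\dot b$, whatever $q^{ij}$ and $h_{ij}$ are, and its derivative with respect to $K$ is $-2c\ne0$. By the implicit function theorem, the bounded root is

$$K=\dot b+t\,\mathcal K(t,\hat q,|\hat q^\dagger|^2,{}^d\!R).$$

Here $\mathcal K$ is smooth through $t=0$ on bounded sets of its other arguments. Substitution gives

$$p^{ij}\dot h_{ij}+\pi\dot\phi=t\,(q^{ij}\dot h_{ij}-2\sqrt h\,\mathcal K)-\partial_t(2b\sqrt h).$$

Hence, with the smooth Hamiltonian $H=2\int_\Sigma\sqrt h\,\mathcal K\,d^dx$, the equations of motion are

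$$\dot h_{ij}=\frac{\delta H}{\delta q^{ij}},\qquad \partial_t(t\,q^{ij})=-t\,\frac{\delta H}{\delta h_{ij}},\qquad D_jq^{ij}=0 .\tag{3.3}$$

The lapse is recovered from $1/N=b-t[\hat q+(d-1)K]/d$.

The pole of (2.5) has disappeared from the Hamiltonian. What remains is a regular singular point of the equations, at which smoothness requires $q^{ij}=0$. The conserved symplectic form is $t\int\delta q^{ij}\wedge\delta h_{ij}$. It therefore vanishes on every smooth family of solutions of (3.3) that are smooth at $t=0$.

### 3.2 The surface $f''(R)=0$

Here $\dot\phi_0=0$, so the constraint cannot be solved smoothly for $\pi$. We keep the lapse instead.

The action $\int\sqrt{-g}\,(\phi R-V)$ with prescribed $\phi(t)$ gives $\mathcal E_{\mu\nu}=0$, and hence (2.2). Its Legendre transform with respect to $\dot h_{ij}$ is, apart from the shift term,

$$\mathcal H=N\mathcal H_E-\frac{2\dot\phi\,p}{(d-1)\phi}-\frac{d\sqrt h\,\dot\phi^2}{(d-1)\phi N},\qquad 
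\mathcal H_E=\frac{p^{ij}p_{ij}-p^2/(d-1)}{\phi\sqrt h}+\sqrt h\,(V-\phi\,{}^d\!R).\tag{3.4}$$

This is smooth at $t=0$ and contains no inverse of $f'$. At $t=0$ the variation of $N$ gives $\mathcal H_E=0$, which is the Hamiltonian constraint of Einstein gravity.

## 4 Classification of the crossing solutions

**Theorem 1.** *Let $\Sigma$ be closed and connected.*

*(I) The crossing solutions of type (I) correspond one to one to pairs $(h_0,c)$. Here the induced metric $h_0$ is an arbitrary Riemannian metric, and $c=\mathcal L_nf'(R)|_\Sigma$ is an arbitrary positive constant. On $\Sigma$ one has $K_{ij}=-f(R_0)h_{ij}/(2dc)$.*

*(II) There is no crossing solution of type (II) unless $f'''(R_0)W_0<0$. If this inequality holds, the crossing solutions correspond one to one to the solutions $(h_{ij},K_{ij})$ on $\Sigma$ of*

$${}^d\!R+K^2-K_{ij}K^{ij}=R_0-\frac{f(R_0)}{f'(R_0)},\qquad D_jK^j{}_i-D_iK=0 .\tag{4.1}$$

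*On $\Sigma$ one has $(\mathcal L_nR)^2=-W_0/f'''(R_0)$.*

We first determine the Taylor series in $t$, and then show that it belongs to exactly one solution.

### 4.1 Formal solutions

In case (I), $z=1/N$. At $t=0$ the momentum constraint gives $z=c$, a constant, and (2.8) gives $K^i{}_j=\Lambda_0\delta^i_j/c$. Since $2d\Lambda_0=V_0=-f(R_0)$, the Hamiltonian constraint then holds at $t=0$.

The coefficient of $t^r$ in (2.8) determines $(r+1)$ times the $r$th coefficient of $K^i{}_j$. Equations (2.7) then determine the next coefficients of $h$ and $z$. So $(h_0,c)$ determines a unique formal solution of (2.7) and (2.8).

In case (II), $z_0=0$, and (2.9) reduces at $t=0$ to (4.1). Write $z=ty$, so that $N=\dot\phi/(ty)$. The second equation of (2.7) becomes

$$t\dot y+y+\frac{\dot\phi}{t}\,\frac Wy+\dot\phi K=0 .\tag{4.2}$$

At $t=0$ this gives $y_0^2=-f'''(R_0)W_0$. The sign condition and the value of $\mathcal L_nR=1/N$ follow, and $N>0$ fixes the sign of $y_0$.

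For $r\ge1$, the coefficient of $t^r$ in (4.2) determines $(r+2)y_r$ from lower coefficients. The equations for $h$ and $K_{ij}$ are regular. So again there is a unique formal solution.

It remains to check the constraints. When $S_{ij}=s=0$, the identities (2.3) give $\mathcal E_{ij}=h_{ij}\mathcal E_{nn}$ and $\nabla^\mu\mathcal E_{\mu\nu}=\mathcal E_{nn}\nabla_\nu\phi/\phi$. Thus

$$\partial_t(\phi\,\mathcal E_{nn})=\phi\,\ell,\qquad \partial_t\mathcal E_{ni}=\ell_i ,$$

where $\ell$ and $\ell_i$ are linear in $\mathcal E_{nn}$, $\mathcal E_{ni}$ and their spatial derivatives, with regular coefficients. If both constraints are $O(t^r)$ with $r\geq1$, they are therefore $O(t^{r+1})$. They vanish at $t=0$, so they vanish to all orders.

### 4.2 Existence

Call a smooth field *flat* if it vanishes to infinite order at $t=0$. By Borel's lemma there is a smooth metric $\tilde g$ with the Taylor series just found. Its tensors $S_{\mu\nu}$ and $s$ are flat. We remove this error using a gauge source function [13] and a Fuchsian argument of the kind used in [14].

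For $g=\tilde g+v$ define

$$\Xi^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\tilde\Gamma^\mu_{\alpha\beta})-\delta^\mu_0\,\frac{g^{\alpha\beta}\tilde\nabla_\alpha\tilde\nabla_\beta\phi-W}{\dot\phi}.\tag{4.3}$$

Then $s=-\Xi^\mu\nabla_\mu\phi$ identically.

Consider the reduced equation $S_{\mu\nu}=\phi\nabla_{(\mu}\Xi_{\nu)}$. In both cases $t/\phi$ and $t/\dot\phi$ are smooth, so it has the form

$$g^{\alpha\beta}\tilde\nabla_\alpha\tilde\nabla_\beta v=t^{-2}F_1(t,x,v)+t^{-1}F_2(t,x,v,\tilde\nabla v).\tag{4.4}$$

The functions $F_1,F_2$ are smooth, and the right side is flat when $v=0$.

For $t>0$, let $\mathcal N_k$ be the square root of the usual $H^k$ wave energy, with $t^{-2}\|v\|_{H^k}^2$ added to the energy. It is uniformly equivalent to $\|\tilde\nabla v\|_{H^k}+t^{-1}\|v\|_{H^k}$.

Fix $k_1>d/2+1$. As long as $\mathcal N_{k_1}\le1$ and $t$ is small, the standard energy and Moser inequalities [15] give

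$$\dot{\mathcal N}_k\le C_kt^{-1}\mathcal N_k+C_{k,r}t^{r-1}\qquad\text{for all }k\ge k_1\text{ and all }r.\tag{4.5}$$

Solve (4.4) with zero data at $t=\epsilon>0$. For $r>C_k$, (4.5) gives $\mathcal N_k\le C'_{k,r}t^r$, uniformly in $\epsilon$. Hence $\mathcal N_{k_1}$ stays below $1$, and the solutions exist up to a time independent of $\epsilon$.

By the Arzelà–Ascoli theorem, a subsequence converges to a solution as $\epsilon\to0$. The bounds and the equation show that all its derivatives decay faster than any power of $t$. The same construction works for $t<0$, and the two parts join to a smooth flat $v$.

Now insert $S_{\mu\nu}=\phi\nabla_{(\mu}\Xi_{\nu)}$ and $s=-\Xi^\mu\nabla_\mu\phi$ into (2.3). The result is a linear homogeneous equation

$$\Box\Xi=O(t^{-1})\nabla\Xi+O(t^{-2})\Xi .$$

Its energy obeys $\dot{\mathcal N}\le C\mathcal N/t$, so $t^{-C}\mathcal N$ is nonincreasing. Since $\Xi$ is flat, $\mathcal N=0$. Thus $\Xi=0$ and $g$ solves (2.2). Passing to the gauge (2.6) does not change its Taylor series.

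### 4.3 Uniqueness

Let $g_1$ and $g_2$ be solutions of the form (2.6) with the same data. By section 4.1, $g_2-g_1$ is flat. Take $\tilde g=g_1$.

Seek a map $\chi=(t,\chi^i)$ from $(\mathbb R\times\Sigma,g_2)$ to $(\mathbb R\times\Sigma,g_1)$ satisfying the spatial components of the wave map equation, with $\chi^i=x^i$ and $\partial_t\chi^i=0$ at $t=0$. This is a regular semilinear wave equation, so it has a local solution. The identity solves it to infinite order, so $\chi$ agrees with the identity to infinite order.

The metric $\chi_*g_2$ has $\Xi^i=0$ by construction, and $\Xi^0=0$ because $s=0$. Hence $v=\chi_*g_2-g_1$ is a flat solution of (4.4). The last term of (4.5) is now absent, so $v=0$.

Finally, $\chi$ preserves $t$ and the normal lines and fixes $\Sigma$, so it is the identity. This proves Theorem 1. The uniqueness argument also applies to solutions given only for $t\geq0$ and smooth up to $t=0$. ∎

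## 5 Solutions near a crossing of $f'(R)=0$

We now consider case (I) on the side $t=\phi>0$. The other side is covered by replacing $f$ with $-f$ and reversing time. We assume that $\Sigma$ is parallelizable, as every closed orientable three-manifold is.

For $t>0$ the theory is conformally equivalent to the Einstein–scalar field system. We use local existence, uniqueness and Cauchy stability for that system [16]. They carry over to the gauge (2.6) as long as $d\phi$ is timelike.

Choose an $h$-orthonormal frame with $\partial_te_I=-NK_{IJ}e_J$, and put

$$\kappa_{IJ}=tNK_{IJ}=\frac{f'(R)\,K_{IJ}}{\mathcal L_nf'(R)} .$$

Let $\mathcal D$ be the set of smooth solutions $(h_{ij},K_{ij},N)$ of (2.9) at a fixed time $t_0>0$, with the $C^\infty$ topology.

**Theorem 2.** *Take any crossing solution of type (I), defined up to $t_0$. Its data have an open neighborhood $\mathcal U\subset\mathcal D$ with the following properties.*

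*(a) Every solution with data in $\mathcal U$ exists for $0<t\le t_0$. Every inextendible causal curve reaches $t=0$ within finite proper time, at a definite point of $\Sigma$. Moreover $\kappa$ converges in $C^\infty$ to a matrix $\kappa_0(x)$ with*

$$|\kappa_0|^2=({\rm tr}\,\kappa_0)^2+2\,{\rm tr}\,\kappa_0 .$$

*(b) Along every causal curve ending at a point where $\kappa_0\ne0$, one has $R_{\mu\nu}R^{\mu\nu}\to\infty$, although $R\to R_0$.*

*(c) The solution extends to a crossing solution if and only if $\kappa_0\equiv0$. The extension is unique near $\Sigma$.*

*(d) The data with $\kappa_0\equiv0$ form a closed, nowhere dense subset of $\mathcal U$.*

### 5.1 Equations in the orthonormal frame

The use of the scalar field as time together with a symmetric hyperbolic frame system follows [10, 11]. The particular symmetrization is modeled on [17].

Let $\omega_{IJL}=h(D_{e_I}e_J,e_L)$ and define

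$$E_I=t^{1/2}Ne_I,\qquad m=t^{1/2}N^2,\qquad a_I=tNe_I(\ln N),\qquad \gamma_{IJL}=tN\omega_{IJL}.$$

The components of $E_I$ are taken in a fixed global frame $X_a$. We abbreviate

$$F_I=t^{1/2}E_I,\quad w=t^{1/2}mW,\quad \lambda=t^{1/2}m\Lambda,\quad \nu={\rm tr}\,\kappa+w,\quad \zeta_J=a_J+\gamma_{LJL},\quad Y=(\gamma,a,E,m).$$

A star denotes a bilinear expression with constant coefficients.

Equation (2.7) gives $t\partial_t\ln N=\nu$. With $k_{IJ}=NK_{IJ}$ we also have the geometric formulas

$$\dot\omega_{IJL}=D_Jk_{IL}-D_Lk_{IJ}+k*\omega,\qquad {}^d\!R_{IJ}=e_L\omega_{IJL}-e_I\omega_{LJL}+\omega*\omega .$$

Together with (2.8), these give

$$\begin{aligned}
t\partial_tE_I&=(\tfrac12+\nu)E_I-\kappa_{IJ}E_J,\qquad t\partial_tm=(\tfrac12+2\nu)m,\\
t\partial_ta_I&=a_I+F_I\,{\rm tr}\,\kappa+(\kappa,w)*Y,\\
t\partial_t\gamma_{IJL}&=\gamma_{IJL}+F_J\kappa_{IL}-F_L\kappa_{IJ}+(\kappa,w)*Y,\\
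t\partial_t\kappa_{IJ}&=-F_L\gamma_{(IJ)L}+F_{(I}\zeta_{J)}+Y*Y+w\kappa_{IJ}+\lambda\delta_{IJ}.
\end{aligned}\tag{5.1}$$

The last line has no term quadratic in $\kappa$. The term $\kappa_{IJ}{\rm tr}\,\kappa$ coming from $\dot N$ cancels the one coming from (2.8).

The momentum constraint reads $F_L\kappa_{LJ}-F_J{\rm tr}\,\kappa=-a_J+\kappa*Y$. Using it twice, we obtain

$$t\partial_t\zeta_J=F_L\kappa_{LJ}+\zeta_J+2a_J+(\kappa,w)*Y .\tag{5.2}$$

In $t\partial_t(|\kappa|^2+\frac12|\gamma|^2+|\zeta|^2)$, the derivative terms add up to

$$-2F_L(\kappa_{IJ}\gamma_{IJL})+2F_I(\kappa_{IJ}\zeta_J).$$

Hence $U=(\kappa,\gamma,\zeta,E,m)$ satisfies

$$t\partial_tU=t^{1/2}B^IE_I^aX_aU+\Phi(t,U).\tag{5.3}$$

The matrices $B^I$ are constant, and symmetric for the norm $|U|^2=|\kappa|^2+\frac12|\gamma|^2+|\zeta|^2+|E|^2+m^2$. The function $\Phi$ is a polynomial in $U$ with bounded coefficients independent of $x$, and $\Phi(t,0)=0$.

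### 5.2 Estimates

The following lemma uses the strategy of [8, 9]: high norms grow at a rate independent of their order, and low norms are recovered by interpolation. We need it uniformly in the initial time and with a parameter.

**Lemma.** *There are $\kappa_*>0$ and an integer $k_0$ such that for every $M$ there is $t_M>0$ with the following property. Suppose that smooth data satisfy the constraints at a time $t_1\le t_M$, and that*

$$|\kappa|\le\kappa_*,\qquad \|\kappa\|_{H^{k_0}}+t_1^{-1/2}\|Y\|_{H^{k_0}}\le M .\tag{5.4}$$

*Then the solution exists for $0<t\le t_1$, and*

$$\|Y\|_{C^1}+\|t\partial_t\kappa\|_{C^1}\le Ct^{1/4},\tag{5.5}$$

*where $C$ depends on $M$ but not on $t_1$. Both quantities are $O(t^{1/5})$ in every $C^j$, with constants depending on the solution. The same holds for a smooth family of data with parameter $\theta\in S^1$, all norms being taken on $\Sigma\times S^1$.*

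*Proof.* For a family, include $\partial_\theta$ among the $X_a$. Smooth dependence on $\theta$ follows from the symmetric hyperbolic system (5.3).

Assume on an interval $(t_*,t_1]$ that

$$|\kappa|\le2\kappa_*,\qquad |U|\le1,\qquad \|U\|_{C^1}\le\|U(t_1)\|_{C^1}+1 .\tag{5.6}$$

*High norms.* Let $u_k$ be the $L^2$ norm of the derivatives $X^\alpha U$ with $|\alpha|=k$. Let $\beta$ be the supremum of $|\partial\Phi/\partial U|$ for $|U|\le1$ and small $t$. It is independent of $k$ and $M$.

Apply $X^\alpha$ to (5.3). By integration by parts and the Moser commutator estimate [15], the first term on the right contributes at most $C_kt^{1/2}\|U\|_{H^k}$ to $|t\partial_tu_k|$.

The difference $X^\alpha\Phi-(\partial\Phi/\partial U)X^\alpha U$ is a sum of products of at least two derivatives of $U$. By the Gagliardo–Nirenberg inequality and (5.6), its $L^2$ norm is at most $C_k\|U\|_{H^{k-1}}$. Thus

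$$-t\partial_tu_k\le(\beta+C_kt^{1/2})u_k+C_k\|U\|_{H^{k-1}},$$

where the last term is absent for $k=0$. Since $\int_0^1t^{-1/2}dt<\infty$, induction on $k$ gives

$$\|U(t)\|_{H^k}\le C_k\,(t_1/t)^{\beta+1}\|U(t_1)\|_{H^k}.\tag{5.7}$$

*Low norms.* Interpolate (5.7) with $|U|\le1$. For a sufficiently large $k_0$, independent of $M$, we get $\|U\|_{C^2}\le C(t_1/t)^{1/8}$. Every term of (5.1) containing $F_I$ is then $O(t^{1/4})$ in $C^1$. Therefore

$$t\partial_tY=(\mathsf D+\mathsf L)Y+O(t^{1/4}),$$

where $\mathsf D$ is diagonal with entries $1$ or $\frac12$, and $\mathsf L$ is linear in $(\kappa,w)$.

Choose $\kappa_*\le\frac14$ and $t_M$ so small that $|\mathsf L|\le\frac18$. Then

$$-t\partial_t|Y|\le-\tfrac38|Y|+Ct^{1/4}.$$

As $|Y(t_1)|\le Ct_1^{1/2}$, this gives $|Y|\le Ct^{1/4}$. The same argument applies to $X_aY$, because the additional term $(X_a\mathsf L)Y$ is $O(t^{1/4})$.

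The last line of (5.1) now gives (5.5). In particular, $\|\kappa(t)-\kappa(t_1)\|_{C^1}\le Ct_1^{1/4}$. For small $t_M$ these bounds strictly improve (5.6).

*Continuation.* If $t_*>0$, then (5.7) bounds all derivatives up to $t_*$. The first line of (5.1) keeps $m$ and $\det E$ away from zero. The data thus converge smoothly at $t_*$, and the solution continues. Hence it exists down to $t=0$.

Finally, (5.7) for all $k$ gives $\|U\|_{C^j}=O(t^{-\eta})$ for all $j$ and all $\eta>0$. Interpolation with (5.5) gives $Y=O(t^{1/5})$ in every $C^j$. Equation (5.1) then gives the same bound for $t\partial_t\kappa$. ∎

### 5.3 Proof of Theorem 2

**(a)** For a crossing solution, $\kappa=O(t)$ and $Y=O(t^{1/2})$ in every $C^j$. So for some $M$ it satisfies (5.4) strictly at all small $t_1$. Fix one such $t_1\le t_M$, and choose the frame there by the Gram–Schmidt process from the $X_a$.

Let $\mathcal U$ consist of the data whose developments reach $t_1$ and satisfy (5.4) strictly. This set is open by Cauchy stability.

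The lemma gives existence, and $\kappa=\kappa_0+O(t^{1/5})$ in every $C^j$. It also gives $N\le Ct^{-1/8}$, and bounds the coordinate speed of causal curves by $Ct^{-1/2}|E|\le Ct^{-1/4}$. Both bounds are integrable at $t=0$, which proves the statements about causal curves.

Multiplying the first constraint (2.9) by $tN^2$ and letting $t\to0$ gives the relation for $\kappa_0$.

**(b)** From (2.2) we find

$$t^2N^2R_{IJ}=-\kappa_{IJ}+\lambda\delta_{IJ},\qquad t^2N^2R_{nI}=-a_I,\qquad t^2N^2R_{nn}=-\nu-\lambda .$$

Hence, uniformly on $\Sigma$,

$$(tN)^4R_{\mu\nu}R^{\mu\nu}\to|\kappa_0|^2+({\rm tr}\,\kappa_0)^2 .\tag{5.8}$$

Since $tN\to0$ and $R=\psi(t)$, statement (b) follows.

**(c)** If the solution extends, its curvature is bounded near $\Sigma$, so $\kappa_0\equiv0$ by (5.8).

Conversely, suppose that $\kappa_0\equiv0$. All estimates in this part hold in every $C^j(\Sigma)$. The equations $t\partial_t\ln N=\nu$ and $t\partial_te_I=-\kappa_{IJ}e_J$ have right sides of relative size $O(t^{1/5})$. So $N$ and $h$ have smooth nondegenerate limits, and $tK^i{}_j=O(t^{1/5})$.

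Equation (2.8) now reads

$$\partial_t(tK^i{}_j)=-tNKK^i{}_j+O(1).$$

A bound $tK^i{}_j=O(t^\mu)$ therefore improves to $O(t^{\min(2\mu,1)})$. After three steps, $K^i{}_j$ is bounded.

Let $T^i{}_j$ be the right side of (2.8). Then

$$K^i{}_j(t)=\int_0^1T^i{}_j(\sigma t)\,d\sigma .\tag{5.9}$$

Write $\mathcal C^r$ for $C^r([0,t_0];C^\infty(\Sigma))$. Since $K^i{}_j$ is bounded, $T\in\mathcal C^0$.

Suppose that $T\in\mathcal C^r$. Then (5.9) and (2.8) give $K^i{}_j\in\mathcal C^r$ and $tK^i{}_j\in\mathcal C^{r+1}$, and (2.7) gives $h,N\in\mathcal C^{r+1}$. The identity

$$\partial_t(tKK^i{}_j)=K^i{}_j\,\partial_t(tK)+K\,\partial_t(tK^i{}_j)-KK^i{}_j$$

shows that $tKK^i{}_j\in\mathcal C^{r+1}$. Hence $T\in\mathcal C^{r+1}$.

By induction, the solution is smooth up to $t=0$. By sections 4.1 and 4.3, it coincides with the crossing solution that has its limiting data $(h_0,c)$.

**(d)** By (5.5), the convergence $\kappa(t)\to\kappa_0$ is uniform on $\mathcal U\times\Sigma$. So $\kappa_0$ depends continuously on the data, and the set $\{\kappa_0\equiv0\}$ is closed.

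Now take any solution in this set, with limiting data $(h_0,c)$. We construct solutions arbitrarily close to it that do not cross.

*A divergence-free perturbation.* The divergence on symmetric tensors is underdetermined elliptic, so its kernel is infinite dimensional [18]. The pure trace elements of the kernel are constant multiples of the metric. Hence there is an $h_0$-divergence-free tensor $\xi_0$ with $\xi_0^\dagger\not\equiv0$.

Let $\delta_t$ be the divergence for $h(t)$. The elliptic operator $L_t=\delta_t\delta_t^*$ has the Killing fields of $h(t)$ as its kernel. By the uniqueness in Theorem 1, isometries of $h_0$ preserve $h(t)$. The dimension of the kernel cannot increase for small $t$, so it is constant. Therefore $L_t^{-1}$ satisfies uniform elliptic estimates on the orthogonal complement of the kernel.

It follows that

$$\xi_t=\xi_0-\delta_t^*L_t^{-1}\delta_t\xi_0$$

is divergence-free for $h(t)$, and that it tends to $\xi_0$ in $C^\infty$ as $t\to0$.

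*Solving the constraints.* At a small time $t_1$, keep $h$ fixed and replace $\hat p^{ij}=p^{ij}/\sqrt h$ by

$$\hat p^{ij}+\epsilon\sin\theta\;\xi_{t_1}^{ij}.$$

The momentum constraint $D_jp^{ij}=0$ is preserved. With $\rho=tK$, the Hamiltonian constraint and (2.4) become

$$|\hat p^\dagger|^2+\frac2d\,\rho\,\hat p+\frac{d-1}{d}\rho^2+tV-t^2\,{}^d\!R=0,\qquad 
\frac1N=-\frac{\hat p+(d-1)\rho}{d},\qquad \kappa=N\Big(\hat p^\dagger+\frac{\rho}{d}\,\mathbb 1\Big).$$

At $t=0$, $\hat p^{ij}=-ch^{ij}$ and $\rho=0$, the derivative of the first expression with respect to $\rho$ is $-2c$. Near this point, therefore, $\rho$, $N$ and $\kappa$ are smooth functions of $(t,\hat p^{ij},{}^d\!R)$.

Fix a small $\epsilon>0$. The resulting family satisfies (5.4) on $\Sigma\times S^1$ for all small $t_1$, with $M$ independent of $t_1$. At $\theta=0$, the traceless part of $\partial_\theta\kappa(t_1)$ tends to $\epsilon\xi_0^\dagger/c$ as $t_1\to0$.

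*The perturbed solutions do not cross.* The lemma gives

$$\partial_\theta\kappa_0=\partial_\theta\kappa(t_1)+O(t_1^{1/4}).$$

Fix $t_1$ so small that $\partial_\theta\kappa_0\ne0$ at $\theta=0$ at some point of $\Sigma$. Since $\kappa_0\equiv0$ at $\theta=0$, we have $\kappa_0\not\equiv0$ for all small $\theta\neq0$.

By Cauchy stability on $[t_1,t_0]$, these solutions have data at $t_0$ that converge to the given data as $\theta\to0$. So the set $\{\kappa_0\equiv0\}$ has no interior point. ∎

## 6 Summary and discussions

We extended the canonical formalism of [1] to the simple zeros of $f'$ and $f''$, and classified the solutions that cross them along a closed spacelike hypersurface.

The two surfaces restrict the data very differently. For $d=3$, the usual count gives six free functions on a regular slice. Theorem 1 leaves five at $f''=0$. At $f'=0$ it leaves three functions and one constant, and for a fixed value of that constant the symplectic form vanishes on the crossing solutions.

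For the model $f=R+\alpha R^2$ discussed in [3], the surface lies at $R_0=-1/(2\alpha)$. A solution crosses it with $K_{ij}=h_{ij}/(8d\alpha c)$, and the metric $h_{ij}$ is arbitrary. The FLRW solutions with compact slices are the cases of constant curvature.

Theorem 2 settles the fate of their small perturbations, which never prevent the approach to the surface. An infinite dimensional family of inhomogeneous perturbations passes through it smoothly. An open dense set of perturbations develops a curvature singularity of Kasner type at those points of the surface where $\kappa_0\neq0$.

Our results concern vacuum solutions and closed spacelike crossing hypersurfaces. We have not treated matter, timelike or null crossings, or higher order zeros of $f'$ and $f''$. We have also not proved an analogue of Theorem 2 at $f''=0$, where the force on the scalar field is not Lipschitz in $\phi$.
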